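\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}

\newcommand{\ID}{{\mathbb D}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\es}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Length of ray images under starlike and spirallike mappings]
{Sharp bounds for the length of ray images under starlike and spirallike mappings of order $\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be starlike of order $\alpha<1$ in the unit disk. For each fixed $r\in(0,1)$ we show that
\[
|f(re^{i\theta})|^{-1}\int_0^r|f'(ue^{i\theta})|\,du
\]
attains its maximum only at rotations of $z/(1-z)^{2-2\alpha}$, and at exactly two of them if $\alpha\ge0$. This gives the optimal form, at every radius, of the inequality conjectured by Hall and proved by H\"ast\"o and Ponnusamy. We also give a hypergeometric bound for the maximum, show that Hall's formula fails for all $\alpha<0$, and find the optimal constant independent of $r$ for spirallike functions of order $\alpha$.
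\end{abstract}

\maketitle

\section{Introduction and the Main Theorems}

Let $\mathcal A$ be the family of functions $f$ regular in the unit disk $\ID$ with $f(0)=f'(0)-1=0$, and let $\IT=\partial\ID$. For $\alpha<1$, the class $\es^*(\alpha)$ of starlike functions of order $\alpha$ consists of those $f\in\mathcal A$ for which
\[
\re\left(\frac{zf'(z)}{f(z)}\right)>\alpha\quad\text{for }z\in\ID.
\]
Its members are univalent if $\alpha\ge0$, and it contains $k_\alpha(z):=z/(1-z)^{2-2\alpha}$. We compare the length of the image of the ray $[0,re^{i\theta}]$ with the distance between its endpoints, that is, we study
\[
L_f(re^{i\theta}):=|f(re^{i\theta})|^{-1}\int_0^r|f'(ue^{i\theta})|\,du .
\]

The theorem of Gehring and Hayman \cite{GH} implies that $L_f$ is bounded on $\es^*(0)$ by an absolute constant. Sheil-Small \cite{Sh} obtained the bounds $1+\log4$ for $\es^*(0)$ and $1+\log2$ for $\es^*(\frac12)$. Hall \cite{Ha1,Ha2} lowered them to the optimal values $2$ and $\frac\pi2$, and conjectured the value for general $\alpha$. H\"ast\"o and Ponnusamy confirmed his conjecture.

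\begin{Thm}[\cite{HP}]\label{ThmA}
If $0\le\alpha<1$ and $f\in\es^*(\alpha)$, then
\[
L_f(re^{i\theta})\le\beta(\alpha):=\frac{\Gamma(\frac12)\Gamma(2-\alpha)}{\Gamma(\frac32-\alpha)}
\]
for all $r\in(0,1)$ and all $\theta$. No smaller constant works for all $r$.
\end{Thm}

The value $\beta(\alpha)$ is approached only as $r\to1$, and so there remains the finer problem of the best constant at a given radius. For $\alpha=0$, Karunakaran \cite{Ka} proved that $L_f(re^{i\theta})\le1+r$. For $\alpha=\frac12$, Balasubramanian, Karunakaran and Ponnusamy established the following sharp estimate, also conjectured by Hall.

\begin{Thm}[\cite{BKP}]\label{ThmB}
If $f\in\es^*(\frac12)$, then $L_f(re^{i\theta})\le r^{-1}\arcsin r$.
\end{Thm}

To our knowledge, this is the only order for which the problem has been solved. Our first theorem solves it for all orders, including the negative ones. We write $L_\alpha:=L_{k_\alpha}$, so that
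\[
L_\alpha(re^{it})=\frac{|1-re^{it}|^{2-2\alpha}}{r}\int_0^r\frac{|1+(1-2\alpha)ue^{it}|}{|1-ue^{it}|^{3-2\alpha}}\,du .
\]

\begin{thm}\label{thm1}
Let $\alpha<1$, $0<r<1$ and $f\in\es^*(\alpha)$. Then, for every $\theta$,
\begin{equation}\label{main}
L_f(re^{i\theta})\le\beta(\alpha,r):=\max_{0\le t\le\pi}L_\alpha(re^{it}).
\end{equation}
Equality holds if and only if $f(z)=\overline x\,k_\alpha(xz)$, where $x=e^{i(\pm t-\theta)}$ and $t$ is a point at which the maximum is attained. If $0\le\alpha<1$, there is exactly one such $t$, and it is the only zero of $\frac{\partial}{\partial t}L_\alpha(re^{it})$ in $(0,\pi)$.
\end{thm}

For example, $k_{1/2}$ maps $[0,z]$ onto a circular arc, and $L_{1/2}(z)=\psi/\sin\psi$ with $\psi=|\arg(1-z)|$. The largest value of $\psi$ on $|z|=r$ is $\arcsin r$, and we recover Theorem~\ref{ThmB}. The next result compares $\beta(\alpha,r)$ with Hall's constant. Here ${}_2F_1$ is the Gaussian hypergeometric function.

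\begin{thm}\label{thm2}
{\rm (a)} Let $0\le\alpha<1$ and $c:=\max\{1-2\alpha,0\}$. Then, for $0<r<1$,
\begin{equation}\label{hyp}
\beta(\alpha,r)\le{}_2F_1\left(\frac12,1-\alpha;2-\alpha;\Big(\frac{(1+c)r}{1+cr^2}\Big)^2\right)<\beta(\alpha).
\end{equation}

{\rm (b)} If $\alpha<0$, then $\beta(\alpha,r)>\beta(\alpha)$ for all $r$ sufficiently close to $1$.
\end{thm}

The middle term of \eqref{hyp} equals $r^{-1}\arcsin r$ when $\alpha=\frac12$. When $\alpha=0$ it equals $1+r^2$, which already improves Karunakaran's bound. Part (b) shows that $0\le\alpha<1$ is the exact range of validity of Hall's formula.

The proof of (a) also works for functions which are not starlike. For $|\delta|<\frac\pi2$ and $0\le\alpha<1$, a function $f\in\mathcal A$ is called \emph{$\delta$-spirallike of order $\alpha$} (cf.\ \cite{Du,Li}) if
\[
\re\left(e^{-i\delta}\frac{zf'(z)}{f(z)}\right)>\alpha\cos\delta\quad\text{for }z\in\ID.
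\]
Lengths of the images of circles under spirallike mappings were recently studied by Alsharari and Sugawa \cite{AS}. For rays we have the following result, whose case $\delta=0$ is Theorem~\ref{ThmA}.

\begin{thm}\label{thm3}
Let $f$ be $\delta$-spirallike of order $\alpha\in[0,1)$, and put $m:=2(1-\alpha)\cos\delta$. Then, for all $r\in(0,1)$ and all $\theta$,
\begin{equation}\label{spiral}
L_f(re^{i\theta})\le m\int_0^{\pi/2}(\cos\varphi)^{m\cos\delta-1}\,e^{m\varphi|\sin\delta|}\,d\varphi .
\end{equation}
For each $\alpha$ and $\delta$, no smaller constant works for all $r$.
\end{thm}

For instance, the optimal constant for $\alpha=0$ and $\delta=\frac\pi4$ is $\sqrt2\,(e^{\pi/2}-1)$. We do not determine the best constant at a fixed radius when $\delta\ne0$.

Theorem~\ref{thm1} is proved in Section~\ref{sec2} by writing $f/f(r)$ as an average of rotations of $k_\alpha$ normalized in the same way. Theorems~\ref{thm2} and \ref{thm3} are proved in Section~\ref{sec3}. As in \cite{Ha2,HP}, the tools there are the Herglotz formula and Jensen's inequality. We apply the latter to arc length in the logarithmic plane, which avoids the double integrals estimated in those papers. Neither Theorem~\ref{ThmA} nor Theorem~\ref{ThmB} is used.

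\section{Proof of Theorem \ref{thm1}}\label{sec2}

Throughout the paper, $\lambda:=2-2\alpha>0$ and $\gamma:=1-2\alpha=\lambda-1$. Thus
\[
k_\alpha'(z)=\frac{1+\gamma z}{(1-z)^{\lambda+1}}
\quad\text{and}\quad
H(z):=\frac{zk_\alpha'(z)}{k_\alpha(z)}=\frac{1+\gamma z}{1-z}=\alpha+(1-\alpha)\frac{1+z}{1-z}.
\]
Powers, logarithms and arguments take their principal values. If $f\in\es^*(\alpha)$, the Herglotz formula provides a probability measure $\mu$ on $\IT$ such that
\begin{equation}\label{herglotz}
\frac{zf'(z)}{f(z)}=\int_\IT H(xz)\,d\mu(x),\qquad
f(z)=z\exp\Big(-\lambda\int_\IT\log(1-xz)\,d\mu(x)\Big).
\end{equation}
All our classes are invariant under $f(z)\mapsto e^{-i\theta}f(e^{i\theta}z)$, so in proving upper bounds we take $\theta=0$.

\subsection{Part 1: An averaging formula}

Brickman, Hallenbeck, MacGregor and Wilken \cite{BHMW} showed that every $f\in\es^*(\alpha)$ is an average of rotations of $k_\alpha$. That representation gives no suitable lower bound for the denominator $|f(r)|$, and we need its analogue for the normalization at the point $r$. This analogue can also be deduced from Ruscheweyh's convolution theorem for prestarlike functions \cite[Theorem~2.4]{Ru}, and we claim no novelty for it. We give a direct proof by the classical method of Dirichlet averages (cf.\ \cite{Ca}).

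\begin{lem}\label{lem1}
Let $\alpha<1$, $0<r<1$ and $f\in\es^*(\alpha)$. There is a probability measure $\nu$ on $\IT$ such that
\begin{equation}\label{average}
\frac{f(u)}{f(r)}=\int_\IT F_x(u)\,d\nu(x)\quad\text{for }0\le u\le r,
\qquad\text{where } F_x(u):=\frac{k_\alpha(xu)}{k_\alpha(xr)}.
\end{equation}
\end{lem}

\begin{proof}
The M\"obius transformation $\zeta(x):=x/(1-xr)$ maps $\overline\ID$ onto a closed disk $\Delta$, on which $\re(r\zeta)>-\frac12$. Hence
\[
\frac{1-xu}{1-xr}=1+(r-u)\zeta(x)
\]
has positive real part for $|x|\le1$ and $0\le u\le r$, and
\[
F_x(u)=\frac ur\big(1+(r-u)\zeta(x)\big)^{-\lambda}.
\]
This is a regular function of $x$ on $\overline\ID$.

Suppose first that the measure $\mu$ in \eqref{herglotz} consists of positive masses $\mu_1,\dots,\mu_n$ at $x_1,\dots,x_n$. Put $b_j:=\lambda\mu_j$ and $A_j:=1+(r-u)\zeta(x_j)$. Then $\sum b_j=\lambda$ and
\[
\frac{f(u)}{f(r)}=\frac ur\prod_{j=1}^nA_j^{-b_j}.
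\]
Multiply the identities $\Gamma(b_j)A_j^{-b_j}=\int_0^\infty t_j^{b_j-1}e^{-A_jt_j}\,dt_j$ and substitute $t_j=tw_j$, where $t>0$ and $w$ lies in the simplex $\Sigma:=\{w_j\ge0,\ \sum w_j=1\}$. Integration with respect to $t$ gives
\[
\prod_{j=1}^nA_j^{-b_j}=\int_\Sigma\Big(\sum_{j=1}^nw_jA_j\Big)^{-\lambda}d\omega(w),
\quad
d\omega:=\Gamma(\lambda)\prod_{j=1}^n\frac{w_j^{b_j-1}}{\Gamma(b_j)}\,dw_1\cdots dw_{n-1}.
\]
The positive measure $\omega$ does not depend on $u$, and the choice $u=r$ shows that it has mass $1$. Since $\Delta$ is convex, $\sum w_j\zeta(x_j)=\zeta(x(w))$ for a unique $x(w)\in\overline\ID$. Therefore
\[
\frac{f(u)}{f(r)}=\int_\Sigma F_{x(w)}(u)\,d\omega(w).
\]
When $|x(w)|<1$, we express $F_{x(w)}(u)$ as the Poisson integral of $x\mapsto F_x(u)$ over $\IT$. This yields \eqref{average}.

A general $\mu$ is the weak$^*$ limit of finitely supported probability measures. The corresponding functions converge to $f$ pointwise, and a subsequence of the corresponding measures $\nu$ converges weak$^*$ to a probability measure on $\IT$. So \eqref{average} passes to the limit.
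\end{proof}

\subsection{Part 2: Uniqueness of the extremal direction}

We use Pr\'ekopa's theorem \cite{Pr}: if $h\ge0$ is log-concave on $\mathbb R^2$, then $\xi\mapsto\int_{\mathbb R}h(\eta,\xi)\,d\eta$ is log-concave.

\begin{lem}\label{lem2}
Let $0\le\alpha<1$ and $0<r<1$. Then $t\mapsto L_\alpha(re^{it})$ has exactly one critical point in $(0,\pi)$, and this is its only maximum point in $[0,\pi]$.
\end{lem}

\begin{proof}
Since $u\frac{\partial}{\partial u}\log|k_\alpha(ue^{it})|=\re H(ue^{it})$, we have
\begin{equation}\label{excess}
L_\alpha(re^{it})-1=\int_0^r\frac{|k_\alpha(ue^{it})|}{|k_\alpha(re^{it})|}\big(|H|-\re H\big)\frac{du}u,
\qquad H=H(ue^{it}).
\end{equation}
Put $R:=(1-r)^2/r$, $X:=(1-u)^2/u$ and $T:=2(1-\cos t)$. In place of $u$ and $t$ we use the variables
\[
y:=X-R\in(0,\infty)\quad\text{and}\quad\tau:=R+T\in(R,R+4).
\]
We also write
\[
D:=\frac{1-u^2}u=\sqrt{X(X+4)}\quad\text{and}\quad N:=\frac{|1+\gamma ue^{it}|^2}{u}.
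\]
Then $|1-ue^{it}|^2=u(y+\tau)$ and $dy=-D\,du/u$. Consequently $|k_\alpha(ue^{it})|=u^\alpha(y+\tau)^{\alpha-1}$ and
\[
|H|^2=\frac N{y+\tau},\qquad
\re H=\alpha+\frac{(1-\alpha)D}{y+\tau},\qquad
(\im H)^2=\frac{(1-\alpha)^2T(4-T)}{(y+\tau)^2}.
\]
As $|H|-\re H=(\im H)^2/(|H|+\re H)$, formula \eqref{excess} becomes
\begin{equation}\label{excess2}
L_\alpha(re^{it})-1=(1-\alpha)^2(\tau-R)\int_0^\infty\frac1{E(y,\tau)}\frac{dy}y,
\end{equation}
where
\[
E:=\Big(\frac ru\Big)^\alpha\Big(1+\frac y\tau\Big)^{1-\alpha}\Big(1+\frac\tau y\Big)D\,
\frac{\sqrt{N(y+\tau)}+\alpha(y+\tau)+(1-\alpha)D}{4-T}.
\]

Let $\mathcal C$ be the set of positive functions of $(y,\tau)$ whose logarithm is convex in $(\log y,\log\tau)$. It contains the positive constants and all powers of $y$ and $\tau$. It is closed under products, positive powers and, by H\"older's inequality, convergent sums. We claim that $E\in\mathcal C$.

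First, $\mathcal C$ contains $X=R+y$, and hence also $D$ and $u^{-1/2}=\frac12(\sqrt X+\sqrt{X+4})$. Next, it contains
\[
\frac1{4-T}=\sum_{n=0}^\infty\frac{\tau^n}{(R+4)^{n+1}}.
\]
Because $\sqrt N/(4-T)=(N/(4-T))^{1/2}(4-T)^{-1/2}$, it remains to check that $N/(4-T)\in\mathcal C$. For $\gamma\ge0$ this follows from
\[
N=\frac{(1-\gamma u)^2}u+\gamma(4-T)=\big((1-\alpha)\sqrt X+\alpha\sqrt{X+4}\,\big)^2+\gamma(4-T).
\]
For $\gamma<0$ even $N$ belongs to $\mathcal C$, since
\[
N=\lambda\Big(\frac1u+\gamma u\Big)-\gamma(y+\tau)=\lambda\big((1-\alpha)(X+2)+\alpha D\big)+|\gamma|(y+\tau).
\]
This proves the claim.

We extend $1/E$ by zero for $\tau\notin(R,R+4)$. By Pr\'ekopa's theorem, the integral in \eqref{excess2} is a log-concave function of $\log\tau$. Moreover, $\log(\tau-R)$ is strictly concave in $\log\tau$, because $R>0$. Thus $\log(L_\alpha(re^{it})-1)$ is a smooth and strictly concave function of $\log\tau$. It tends to $-\infty$ at both ends of its interval, since $k_\alpha'>0$ on $(-1,1)$ and hence $L_\alpha(\pm r)=1$. As $d\tau/dt>0$ on $(0,\pi)$, the lemma follows.
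\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

We differentiate \eqref{average} and use the symmetry $L_\alpha(\overline z)=L_\alpha(z)$ to obtain
\begin{align*}
L_f(r)=\int_0^r\Big|\int_\IT F_x'(u)\,d\nu(x)\Big|\,du
&\le\int_\IT\int_0^r|F_x'(u)|\,du\,d\nu(x)\\
&=\int_\IT L_\alpha(xr)\,d\nu(x)\le\beta(\alpha,r).
\end{align*}
This is \eqref{main}. The rotations named in the theorem clearly give equality.

For the converse, note first that
\begin{equation}\label{gt1}
L_\alpha(r)=1<\beta(\alpha,r).
\end{equation}
Indeed, $k_\alpha'>0$ on $[0,1)$, whereas $k_\alpha'(iu)=1+2\lambda iu+O(u^2)$ does not have constant argument, so that $L_\alpha(ir)>1$.

Suppose that $L_f(r)=\beta(\alpha,r)$. By continuity, $L_\alpha(xr)=\beta(\alpha,r)$ on the support of $\nu$, and $|\int F_x'(u)\,d\nu|=\int|F_x'(u)|\,d\nu$ for every $u\in[0,r]$. Let $x$ and $y$ belong to the support. Then $F_x'(u)\overline{F_y'(u)}\ge0$ on $[0,r]$. Dividing by the nonzero value at $u=0$, we find that $k_\alpha'(xu)k_\alpha'(\overline yu)$ is real there. The identity theorem gives
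\[
k_\alpha'(xz)\,k_\alpha'(\overline yz)=k_\alpha'(\overline xz)\,k_\alpha'(yz)\quad\text{for }z\in\ID.
\]
Let $z\to\overline x$ radially. The first factor on the left grows like $|1-xz|^{-\lambda-1}$, and the second vanishes at most to first order. So the right-hand side is unbounded, which forces $\overline x=x$ or $x=y$.

If $x\ne y$, it follows that $x$ is real, and by symmetry so is $y$. Then $1$ lies in the support of $\nu$, contrary to \eqref{gt1}. Hence $\nu$ is a unit mass at a point $x$ with $L_\alpha(xr)=\beta(\alpha,r)$. Now \eqref{average} and $f'(0)=1$ give $f(z)=\overline x\,k_\alpha(xz)$. The last assertion of the theorem is Lemma~\ref{lem2}. \hfill$\Box$

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}\label{sec3}

\subsection{Part 1: A comparison of arguments}

Let
\[
P(z):=\frac{1+cz}{1-z}\quad\text{and}\quad\sigma:=|1+c|,
\]
where either
\begin{enumerate}
\item[(i)] $\delta=0$ and $0\le c\le1$, or
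\item[(ii)] $0<\delta<\frac\pi2$ and $c=e^{2i\delta}$.
\end{enumerate}
In both cases $1+c=\sigma e^{i\delta}$ and $\re(e^{-i\delta}P)>0$ in $\ID$. Fix $r\in(0,1)$ and a number $\psi\in(0,\frac\pi2]$ such that
\begin{equation}\label{psi}
|\arg P(z)|\le\delta+\psi\quad\text{for }|z|=r.
\end{equation}
The choice $\psi=\frac\pi2$ is always allowed. For $s\ge0$, $x\in\IT$ and $0<u\le r$, define
\[
\phi(s):=2\arctan\Big(e^{-s}\tan\frac\psi2\Big)
\quad\text{and}\quad
s_x(u):=\frac1\sigma\int_u^r|P(xv)|\frac{dv}v .
\]
The function $\phi$ decreases from $\psi$ to $0$ and satisfies $\phi'=-\sin\phi$.

\begin{lem}\label{lem3}
For $x\in\IT$ and $0<u\le r$, we have $|\arg P(xu)|\le\delta+\phi(s_x(u))$.
\end{lem}

\begin{proof}
Write $P(xu)=\rho e^{i(\delta+\vartheta)}$ with $\rho=\rho(u)>0$ and $\vartheta=\vartheta(u)\in(-\frac\pi2,\frac\pi2)$. Put $\chi:=|\delta+\vartheta|-\delta$, so that $\chi<\frac\pi2$. We first show that
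\begin{equation}\label{diff}
\sigma u\chi'\ge\rho\sin\chi\quad\text{wherever }\chi>0.
\end{equation}
For this we take imaginary parts, at $z=xu$, in the identity
\[
\frac{zP'(z)}{P(z)}=\frac1{1+c}\Big(P(z)+c-1-\frac c{P(z)}\Big).
\]
In case (i) this gives $\sigma u\vartheta'=(\rho+c/\rho)\sin\vartheta$, and \eqref{diff} follows because $\chi=|\vartheta|$.

In case (ii) it gives
\[
\sigma u\vartheta'=\Big(\rho+\frac1\rho\Big)\sin\vartheta+2\sin\delta .
\]
If $\chi>0$, then $\vartheta>0$ or $\vartheta<-2\delta$. When $\vartheta>0$ we have $\chi=\vartheta$, and \eqref{diff} is clear. When $\vartheta<-2\delta$ we have $\chi+2\delta=-\vartheta<\frac\pi2$, and
\[
\sigma u\chi'-\rho\sin\chi=A\rho+\frac B\rho-2\sin\delta\ge2\sqrt{AB}-2\sin\delta,
\]
where $A:=\sin(\chi+2\delta)-\sin\chi$ and $B:=\sin(\chi+2\delta)$ are positive. Since $0<2\chi+3\delta<\pi$,
\[
AB=2\sin\delta\cos(\chi+\delta)\sin(\chi+2\delta)
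=\sin\delta\,\big(\sin\delta+\sin(2\chi+3\delta)\big)\ge\sin^2\delta .
\]
This proves \eqref{diff}.

If $\chi(u)\le0$, there is nothing more to prove. If $\chi(u)>0$, then \eqref{diff} shows that $\chi$ increases and stays positive on $[u,r]$. We divide \eqref{diff} by $\sigma u\sin\chi$ and integrate over this interval to get
\[
\log\tan\frac{\chi(r)}2-\log\tan\frac{\chi(u)}2\ge s_x(u).
\]
Since $\chi(r)\le\psi$ by \eqref{psi}, we conclude that $\chi(u)\le\phi(s_x(u))$.
\end{proof}

\subsection{Part 2: The length estimate}

\begin{lem}\label{lem4}
Let $0<q\le1$ and $m:=q\sigma$. Suppose that $f\in\mathcal A$ satisfies
\begin{equation}\label{rep}
\frac{zf'(z)}{f(z)}=1-q+q\int_\IT P(xz)\,d\mu(x)
\end{equation}
for a probability measure $\mu$. Then
\begin{equation}\label{bound}
L_f(r)\le m\int_0^\psi\Big(\frac{\sin\varphi}{\sin\psi}\Big)^{m\cos\delta}e^{m(\psi-\varphi)\sin\delta}\,\frac{d\varphi}{\sin\varphi}.
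\end{equation}
\end{lem}

\begin{proof}
Define
\begin{equation}\label{Omega}
\Omega(s):=\int_0^s\cos(\delta+\phi(v))\,dv
=\cos\delta\,\log\frac{\sin\psi}{\sin\phi(s)}-(\psi-\phi(s))\sin\delta .
\end{equation}
Since $\delta+\phi$ decreases and takes values in $(0,\pi)$, the function $\Omega$ is convex. Clearly $\Omega'\le1$. By Lemma~\ref{lem3},
\[
\int_u^r\re P(xv)\frac{dv}v\ge\int_u^r\Omega'(s_x(v))\,|P(xv)|\frac{dv}v=\sigma\,\Omega(s_x(u)).
\]
Now set
\[
S(u):=\frac{1-q}m\log\frac ru+\int_\IT s_x(u)\,d\mu(x).
\]
This function decreases from $\infty$ to $0$ on $(0,r]$. We use in turn \eqref{rep}, Jensen's inequality and $\Omega'\le1$ to obtain
\begin{align*}
\log\frac{|f(r)|}{|f(u)|}
&\ge(1-q)\log\frac ru+m\int_\IT\Omega(s_x(u))\,d\mu(x)\\
&\ge(1-q)\log\frac ru+m\,\Omega\Big(\int_\IT s_x(u)\,d\mu(x)\Big)\ge m\,\Omega(S(u)).
\end{align*}
On the other hand, the triangle inequality in \eqref{rep} gives $|f'(u)/f(u)|\le-mS'(u)$. Hence
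\[
L_f(r)\le-m\int_0^re^{-m\Omega(S(u))}S'(u)\,du=m\int_0^\infty e^{-m\Omega(s)}\,ds .
\]
By \eqref{Omega}, the substitution $\varphi=\phi(s)$ turns this into \eqref{bound}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

(a) We use case (i) with $c=\max\{\gamma,0\}$ and $q=\lambda/(1+c)\le1$. Then $1-q+qP=H$ and $m=\lambda$. By \eqref{herglotz}, every $f\in\es^*(\alpha)$ satisfies \eqref{rep}. The function $P$ maps $|z|=r$ onto the circle with centre $(1+cr^2)/(1-r^2)$ and radius $(1+c)r/(1-r^2)$. Hence \eqref{psi} holds with
\[
\sin\psi=\frac{(1+c)r}{1+cr^2}<1 .
\]
The substitution $\sin\varphi=\sqrt w\,\sin\psi$ in \eqref{bound} gives
\[
L_f(r)\le(1-\alpha)\int_0^1\frac{w^{-\alpha}\,dw}{\sqrt{1-w\sin^2\psi}}
<(1-\alpha)\int_0^1\frac{w^{-\alpha}\,dw}{\sqrt{1-w}}=\beta(\alpha).
\]
By Euler's integral formula, the middle term is ${}_2F_1(\frac12,1-\alpha;2-\alpha;\sin^2\psi)$. Taking for $f$ an extremal rotation of $k_\alpha$, we obtain \eqref{hyp}.

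\smallskip
(b) Now $\lambda>2$. For fixed $t\in(0,\pi)$ we have $L_\alpha(re^{it})\to L_\alpha(e^{it})$ as $r\to1$. So it is enough to show that $L_\alpha(e^{it})>\beta(\alpha)$ for small $t>0$. Put $\epsilon:=\tan\frac t2$ and $u:=(1-\epsilon v)/(1+\epsilon v)$, where $0\le v\le1/\epsilon$. Then
\[
\frac{k_\alpha(ue^{it})}{k_\alpha(e^{it})}=W(\epsilon v)G(v),
\]
where $W(s):=(1-s)(1+s)^{\lambda-1}$ and $G(v):=(1+iv)^{-\lambda}$. Let $V(s):=W(s)-sW'(s)/\lambda$ for $0\le s\le1$, and $V(s):=0$ for $s>1$. Since $G/G'=(i-v)/\lambda$,
\[
L_\alpha(e^{it})=\int_0^{1/\epsilon}\Big|W(\epsilon v)+\epsilon W'(\epsilon v)\frac{i-v}\lambda\Big|\,|G'(v)|\,dv
\ge\int_0^\infty V(\epsilon v)|G'(v)|\,dv .
\]
From $|G'(v)|=\lambda(1+v^2)^{-(\lambda+1)/2}$ we find that
\[
\int_0^\infty|G'(v)|\,dv=\beta(\alpha)\quad\text{and}\quad\int_0^\infty v|G'(v)|\,dv=\frac\lambda{\lambda-1}.
\]
Furthermore, $V(0)=1$, $V'(0)=(\lambda-2)(\lambda-1)/\lambda$, and $(V(s)-1)/s$ is bounded on $(0,\infty)$. Dominated convergence therefore yields
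\[
\liminf_{t\to0^+}\frac{L_\alpha(e^{it})-\beta(\alpha)}{\epsilon}\ge V'(0)\,\frac\lambda{\lambda-1}=\lambda-2>0,
\]
which proves (b). \hfill$\Box$

\subsection{Proof of Theorem \ref{thm3}}

Replacing $f(z)$ by $\overline{f(\overline z)}$ if necessary, we may assume that $\delta\ge0$. Take $c=e^{2i\delta}$, so that $\sigma=2\cos\delta$ and
\[
e^{-i\delta}P(z)=\cos\delta\,\frac{1+z}{1-z}-i\sin\delta .
\]
The function $p:=(zf'/f-\alpha)/(1-\alpha)$ satisfies $p(0)=1$ and $\re(e^{-i\delta}p)>0$. By the Herglotz formula, $p(z)=\int_\IT P(xz)\,d\mu(x)$ for a probability measure $\mu$. Thus \eqref{rep} holds with $q=1-\alpha$ and $m=2(1-\alpha)\cos\delta$. Lemma~\ref{lem4} with $\psi=\frac\pi2$ gives \eqref{spiral}, after $\varphi$ is replaced by $\frac\pi2-\varphi$.

To see that the constant is optimal, we let the ray approach a boundary singularity, as is done in \cite{HP} for $\delta=0$. Put
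\[
\Lambda:=me^{i\delta}\quad\text{and}\quad g(z):=z(1-z)^{-\Lambda}.
\]
Then $zg'/g=\alpha+(1-\alpha)P$, so $g$ is $\delta$-spirallike of order $\alpha$. For $0<t<\pi$, the limit $\lim_{r\to1}L_g(re^{it})$ is the length of the curve
\[
G_t(v):=\frac{g((1-tv)e^{it})}{g(e^{it})}=(1-tv)\Big(1+\frac{te^{it}}{1-e^{it}}\,v\Big)^{-\Lambda},
\qquad0\le v\le\frac1t .
\]
As $t\to0^+$ we have $te^{it}/(1-e^{it})\to i$, and hence $G_t'(v)\to-i\Lambda(1+iv)^{-\Lambda-1}$ for each $v\ge0$. By Fatou's lemma,
\[
\liminf_{t\to0^+}\,\lim_{r\to1}L_g(re^{it})
\ge m\int_0^\infty\frac{e^{m\sin\delta\arctan v}}{(1+v^2)^{(m\cos\delta+1)/2}}\,dv .
\]
The substitution $v=\tan\varphi$ shows that the right-hand side is the constant in \eqref{spiral}. \hfill$\Box$

\end{document}
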